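\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Range of the Pointwise Ergodic Theorem Along \(\Omega(n)\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loyd proved that ergodic averages along $\Omega(n)$, the number of prime factors of $n$, have the strong sweeping-out property. We determine the extent of this phenomenon. First, along every subsequence the averages either converge almost everywhere for all $L^1$ functions or are strongly sweeping out, and an explicit counting condition decides which. Second, we prove such a dichotomy for every weight between the Ces\`aro and double-logarithmic ones. When both the weight and the subsequence are arbitrary the dichotomy fails, and we compute the exact amount of sweeping out and the critical Lebesgue exponent. Third, for an integer-valued additive function with $a(p^j)=O(j)$, the pointwise ergodic theorem holds if and only if the mean is at most a constant times the standard deviation. The method also settles a problem of Bergelson, Mondal and Son.
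\end{abstract}

\maketitle

\section{Introduction}

Write $\Omega(n)$ for the number of primes, with repetition, whose product is $n$. Bergelson and Richter \cite{BR} found that the Prime Number Theorem is one case of a dynamical statement: in a uniquely ergodic system, every orbit sampled along $\Omega(n)$ is equidistributed. Loyd showed that the measurable analogue fails as badly as it can.

\begin{theorem}[Theorem 1.2 in \cite{Loyd}]\label{thm:Loyd}
In every non-atomic ergodic system $(X,\mathcal B,\mu,T)$ there is a set $A$ such that, for almost every $x$,
\[
\limsup_{N\to\infty}\frac1N\sum_{n=1}^N1_A(T^{\Omega(n)}x)=1,\qquad
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N1_A(T^{\Omega(n)}x)=0 .
\]
\end{theorem}

Such sets are in fact residual in $\mathcal B$. We call a sequence of averages \emph{strongly sweeping out} if, in every non-atomic ergodic system, its upper and lower limits on $1_A$ are almost everywhere $1$ and $0$ for a residual set of $A$. We call it \emph{$L^1$-good} if it converges almost everywhere for every integrable function in every ergodic system. For a positive weight $w$, put
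\[
W(N)=\sum_{n=2}^Nw(n),\qquad \A_Nf(x)=\frac1{W(N)}\sum_{n=2}^Nw(n)f(T^{\Omega(n)}x).
\]
Loyd and Mondal \cite{LM} proved that these averages are strongly sweeping out for the logarithmic weight $1/n$ and $L^1$-good for the double-logarithmic weight $1/(n\log n)$. They also extended Theorem \ref{thm:Loyd} to perturbations of slowly increasing sequences. C\'espedes and Donoso \cite{CD} extended it to number fields, and Bergelson, Reilly and Richter \cite{BRR} to arithmetic functions obeying a Gaussian local law.

Our aim is to find necessary and sufficient conditions. We begin with subsequences.

\begin{theorem}\label{thm:scales}
Let $w(n)=1$ or $w(n)=1/n$. Let $S\subset\N$ be infinite and put
\[
J=\big\{\lfloor\sqrt{\log\log N}\rfloor : N\in S,\ N\ge16\big\}.
\]
If $\sup_{R\ge1}|J\cap[R,R^2]|<\infty$, then $(\A_N)_{N\in S}$ is $L^1$-good, with limit $\int f\,d\mu$. Otherwise it is strongly sweeping out.
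\end{theorem}

For example, along $N_j=\lfloor\exp\exp\exp\exp(j^\beta)\rfloor$ the pointwise ergodic theorem holds if $\beta\ge1$, while the conclusion of Theorem \ref{thm:Loyd} persists if $0<\beta<1$.

Next we vary the weight. Call $w:\{2,3,\dots\}\to(0,\infty)$ \emph{admissible} if $w$ is non-increasing and $u(n):=w(n)\,n\log n$ is non-decreasing. The two extreme cases are the Ces\`aro and double-logarithmic weights. Our criteria use the cone condition of Nagel and Stein \cite{NS}, which Bellow, Jones and Rosenblatt \cite{BJR90} showed to govern moving averages. For a countable family $\F=(c_i,\ell_i)_{i\in I}$ of centers $c_i\in\R$ and widths $\ell_i\ge1$, let
\[
\kappa(\F)=\sup_{r\ge1}\ \big(\text{least number of closed intervals of length $r$ covering }\{c_i:\ell_i\le r\}\big).
\]
The cone condition says that $\kappa(\F)<\infty$. Set
\[
t(N)=1+\sum_{n=2}^N\frac1{n\log n}=\log\log N+O(1),\qquad \ell(N)=\sqrt{t(N)}+\frac{W(N)}{u(N)} .
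\]
Whenever $\A_N$ is involved, we take $N\ge2$.

\begin{theorem}\label{thm:weights}
Let $w$ be admissible and $S\subset\N$ infinite. Assume either that $S=\N$ or that $\ell(M)\ll\ell(N)$ for $M\le N$. If $\kappa\big((t(N),\ell(N))_{N\in S}\big)<\infty$, then $(\A_N)_{N\in S}$ is $L^1$-good, with limit $\int f\,d\mu$. Otherwise it is strongly sweeping out.
\end{theorem}

This locates the transition between the two results of \cite{LM}.

\begin{corollary}\label{cor:Hardy}
Let $w$ be a positive non-increasing function from a Hardy field with $W(N)\to\infty$. If $W(N)\ll(\log\log N)^C$ for some $C$, then $(\A_N)$ is $L^1$-good. Otherwise it is strongly sweeping out.
\end{corollary}

One might expect a dichotomy for every admissible weight and every $S$. This is false, but the general case can still be described. Let $V$ be the piecewise linear function on $[1,\infty)$ with $V(1)=0$ and $V(t(N))=W(N)$. For $0<\delta\le1$, define $s_\delta(N)$ by
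\[
V\big(t(N)-s_\delta(N)\big)=(1-\delta)W(N),
\]
and put
\[
\ell_\delta(N)=\sqrt{t(N)}+s_\delta(N),\qquad \kappa(\delta)=\kappa\big((t(N),\ell_\delta(N))_{N\in S}\big).
\]
The function $\kappa(\delta)$ is non-increasing. Let $\theta\in[0,1]$ be the supremum of the $\delta\in(0,1)$ with $\kappa(\delta)=\infty$, with $\theta=0$ if there are none.

\begin{theorem}\label{thm:general}
Let $w$ be admissible, let $S\subset\N$ be infinite, and let $(X,\mathcal B,\mu,T)$ be a non-atomic ergodic system.
\begin{enumerate}[(i)]
\item For every $A\in\mathcal B$, almost everywhere,
\[
(1-\theta)\mu(A)\le\liminf_{N\in S}\A_N1_A\le\limsup_{N\in S}\A_N1_A\le\theta+(1-\theta)\mu(A).
\]
For a residual set of $A$, the first and last inequalities are equalities almost everywhere.
\item Let $1<q<\infty$. Then $(\A_Nf)_{N\in S}$ converges almost everywhere for every $f$ in the Lorentz space $L^{q,1}(\mu)$ if and only if $\sup_{0<\delta<1}\delta^q\kappa(\delta)<\infty$.
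\end{enumerate}
\end{theorem}

In particular, let $q^*=\limsup_{\delta\to0}\log\kappa(\delta)/\log(1/\delta)$. Convergence holds on $L^q$ for $q>\max(1,q^*)$ and fails on $L^q$ for $1\le q<q^*$. In Section \ref{sec:examples} we show that every $\theta\in(0,1)$ and every $q^*\in(1,\infty)$ occur. We also show that, even for $S=\N$, the dichotomy can fail when $u$ is not monotone. We give no criterion for such weights, and for general pairs $(w,S)$ we do not settle the space $L^1$ or the space $L^{q^*}$.

Finally, we identify the feature of $\Omega$ that causes Theorem \ref{thm:Loyd}. For an additive function $a:\N\to\Z$, put
\[
m(N)=\sum_{p\le N}\frac{a(p)}p,\qquad \sigma(N)^2=1+\sum_{p\le N}\frac{a(p)^2}p .
\]

\begin{theorem}\label{thm:additive}
Let $a:\N\to\Z$ be additive, with $|a(p^j)|\le Bj$ for all prime powers. The averages $\frac1N\sum_{n\le N}f(T^{a(n)}x)$ are $L^1$-good if $m(N)=O(\sigma(N))$, and are strongly sweeping out otherwise. More generally, along an infinite set $S$ they are $L^1$-good if $\kappa\big((m(N),\sigma(N))_{N\in S}\big)<\infty$, and are strongly sweeping out otherwise.
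\end{theorem}

Thus a pointwise ergodic theorem holds, with ordinary Ces\`aro averages, along the number of prime factors $\equiv1\pmod 4$ minus the number $\equiv3\pmod4$. Theorem \ref{thm:additive} is an arithmetic counterpart of the results on convolution powers with zero and nonzero mean in \cite{BJR94,BC}.

As in \cite{Loyd}, the proofs begin by rewriting each average as a weighted sum of the values $f(T^kx)$. An approximation of the weights in total variation says nothing about unbounded $f$. We use instead an upper bound valid for every $k$, which dominates the average by a maximal function over intervals. The covering number $\kappa$ bounds the weak-type norm of this maximal function, and a tower construction shows that the bound has the right order.

The same construction applies to smooth sequences. Let $h$ and $W$ lie in a common Hardy field, with $|h(x)|\to\infty$, $h(x)=o(x)$, $W(x)\to\infty$, and $w=W'$ positive and non-increasing. Bergelson, Mondal and Son \cite{BMS} study the $w$-weighted averages along $\lfloor h(n)\rfloor$ in this setting, with a slightly narrower class of $W$. They prove convergence when $W\le|h|^c$ and divergence when $W\ge\exp(|h|^c)$, for some $c>0$. Their Problem 1.7 asks what happens in between, for instance when $h(x)=\log x$ and $W(x)=\exp((\log\log x)^2)$. The whole gap is divergent.

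\begin{corollary}\label{cor:BMS}
If $\log W(x)/\log|h(x)|\to\infty$, then the averages $\frac1{W(N)}\sum_{n\le N}w(n)f(T^{\lfloor h(n)\rfloor}x)$ are strongly sweeping out.
\end{corollary}

\section{Background Material}

\subsection{Measure-preserving systems}

A \emph{system} is a standard probability space $(X,\mathcal B,\mu)$ with an invertible measure-preserving map $T$. We give $\mathcal B$ the complete metric $\mu(A\triangle A')$. For non-negative sequences such as $\Omega(n)$, invertibility can be dropped. Indeed, the convergence statements descend from the natural extension, and the divergence proofs then use only forward iterates and the Rokhlin Lemma, which holds for non-invertible maps \cite{HS}.

We use two standard facts. The first is the Banach principle: if a sequence of linear operators satisfies a weak-type maximal inequality, the set of functions on which it converges almost everywhere is closed. The second follows by partial summation. If $d(n)>0$, if $b(n)>0$ is non-increasing, and if $\sum b(n)d(n)=\infty$, then convergence of the $d$-weighted averages of a sequence implies convergence of its $bd$-weighted averages to the same limit.

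The space $L^{q,1}(\mu)$ carries the norm $\|f\|_{q,1}=\int_0^\infty\mu(|f|>y)^{1/q}\,dy$. It satisfies $L^{q'}\subset L^{q,1}\subset L^q$ for $q'>q$. The letter $p$ always denotes a prime.

\subsection{Moving windows}

The \emph{window} of a pair $(c,\ell)$ is the set of integers $k$ with $|k-c|\le\ell$. The lemmas of this subsection are variants of results in \cite{NS,BJR90,dJR}. We prove them because we need the dependence on $\kappa$. Note that deleting one index from a family lowers $\kappa$ by at most one.

\begin{lemma}\label{lem:kappa}
Let $\F=(c_i,\ell_i)_{i\in I}$ and $K\ge1$.
\begin{enumerate}[(a)]
\item If for each $i$ the family $\F'$ contains a pair $(c',\ell')$ with $\ell'\le K\ell_i$ and $|c'-c_i|\le K\ell_i$, then $\kappa(\F)\le4K\kappa(\F')$.
\item If $|c_i|\le K\ell_i$ for all $i$, then $\kappa(\F)\le3K$.
\item If $I=\{N_0,N_0+1,\dots\}$ and $|c_{N+1}-c_N|\le K$ for all $N$, then
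\[
|c_N-c_{N_0}|\le\kappa(\F)\Big(K+\max_{M\le N}\ell_M\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the set $\{c_i:\ell_i\le r\}$ lies within $Kr$ of $\{c':\ell'\le Kr\}$, so $\kappa(\F')$ intervals of length $3Kr$ cover it. In (b), the same set lies in $[-Kr,Kr]$. In (c), take $r=\max_{M\le N}\ell_M$ and note that every point between $c_{N_0}$ and $c_N$ is within $K/2$ of some $c_M$ with $M\le N$.
\end{proof}

Define
\[
M_{c,\ell}f(x)=\sup_{r\ge\ell}\frac1r\sum_{|k-c|\le r}|f(T^kx)|,\qquad M_\F f=\sup_{i\in I}M_{c_i,\ell_i}f .
\]

\begin{lemma}\label{lem:max}
\begin{enumerate}[(a)]
\item For $f\in L^1(\mu)$ and $y>0$, we have $\mu(M_\F f>y)\le9\kappa(\F)\|f\|_1/y$.
\item If $\Phi:[0,\infty)\to[0,\infty)$ is non-increasing, then
\[
\sum_k\Phi(|k-c|)\,|f(T^kx)|\le\Big(\ell\,\Phi(0)+\int_0^\infty\Phi\Big)M_{c,\ell}f(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the transference principle \cite{Cal}, it suffices to treat the shift on $\Z$ and $f\in\ell^1(\Z)$. To each $j$ with $M_\F f(j)>y$, attach an interval with center $j+c_i$ and radius $r\ge\ell_i$ on which $|f|$ has sum greater than $yr$. The radii are bounded. By the Vitali lemma there are disjoint intervals among these, with centers $z_n$ and radii $r_n$, such that each attached interval meets one of them with $r\le2r_n$. Then
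\[
j\in z_n-\{c_i:\ell_i\le2r_n\}+[-3r_n,3r_n].
\]
This set is covered by $\kappa(\F)$ intervals of length $8r_n$, so it contains at most $9\kappa(\F)r_n$ integers. Finally, $\sum r_n\le\|f\|_1/y$.

(b) For $0<y<\Phi(0)$, let $r_y$ be the length of the interval $\{\Phi>y\}$. The sum of $|f(T^kx)|$ over $|k-c|\le r_y$ is at most $(\ell+r_y)M_{c,\ell}f(x)$. Integrate in $y$.
\end{proof}

\begin{lemma}\label{lem:tower}
Let the system be non-atomic and ergodic, let $\kappa(\F)\ge K\ge1$, and let $0<\epsilon<1$. There are sets $E,G$ with $\mu(E)\le21\log(2/\epsilon)/K$ and $\mu(G)>1-\epsilon$ with the following property. For each $x\in G$ there is $i\in I$ such that $T^kx\in E$ for all $k$ in the window of $(c_i,\ell_i)$.
\end{lemma}

\begin{proof}
We may assume that $K$ is an integer. For some $r\ge1$, the set $\{c_i:\ell_i\le r\}$ cannot be covered by fewer than $K$ intervals of length $r$. It therefore contains $K$ points, say $c_1,\dots,c_K$, at mutual distances greater than $r/2$. Let
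\[
D=\{j\in\Z:|j+c_i|\le r\text{ for some }i\le K\}.
\]
Each $i$ contributes at least $r$ integers, and each integer arises from at most four $i$. Hence $|D|\ge Kr/4$. If $j\in D$, then translation by $j$ moves one of the $K$ windows into $D'=[-2r,2r]\cap\Z$.

Form a random set $\Lambda\subset\Z$ by including integers independently with probability $\min(1,4\log(2/\epsilon)/(Kr))$. By the law of large numbers, almost surely $\Lambda+D$ has density at least $1-\epsilon/2$ and $\Lambda+D'$ has density at most $20\log(2/\epsilon)/K$. Fix such a $\Lambda$. Take a Rokhlin tower of measure greater than $1-\epsilon/4$, with levels numbered $1,\dots,H$. Let $E$ be the union of the levels in $\Lambda+D'$. Let $G$ be the union of the levels in $\Lambda+D$ whose distance from both ends exceeds $r+\max_{i\le K}|c_i|$. For large $H$ these sets are as required.
\end{proof}

\begin{lemma}\label{lem:generic}
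Let the system be non-atomic and ergodic, and let $\kappa(\F)=\infty$. For a residual set of $A\in\mathcal B$ and almost every $x$, there are infinitely many $i$ with $T^kx\in A$ throughout the window of $(c_i,\ell_i)$. The same holds with $X\setminus A$ in place of $A$.
\end{lemma}

\begin{proof}
This is the category argument of \cite{dJR}. Let $I_0\subset I$ be finite and $\epsilon>0$. Consider the sets $A$ such that, for a set of $x$ of measure greater than $1-\epsilon$, some $i\notin I_0$ has the stated property. This collection is open, because the inequality is witnessed by finitely many $i$. It is dense, because Lemma \ref{lem:tower}, applied to the indices outside $I_0$, gives sets $E$ of arbitrarily small measure such that $A\cup E$ belongs to it for every $A$. Intersect over all $I_0$ and all $\epsilon=1/n$. Complementation is an isometry of $\mathcal B$, which gives the last assertion.
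\end{proof}

\subsection{Background on multiplicative functions}

Besides the estimates of Chebyshev and Mertens, we need two results. The first is Hal\'asz's theorem in the form due to Montgomery and Tenenbaum \cite[Chapter III.4]{Ten}. If $g$ is multiplicative, $|g|\le1$, and $N,U\ge2$, then
\begin{equation}\label{eq:Halasz}
\frac1N\Big|\sum_{n\le N}g(n)\Big|\ll(1+\Delta)e^{-\Delta}+U^{-1/2},\qquad
\Delta=\min_{|\tau|\le U}\sum_{p\le N}\frac{1-\re\big(g(p)p^{-i\tau}\big)}p .
\end{equation}
The second follows by partial summation from the Prime Number Theorem with the classical error term. For $N\ge y\ge2$ and $\tau\neq0$,
\begin{equation}\label{eq:PNT}
\sum_{y<p\le N}p^{-1-i\tau}\ll\frac1{|\tau|\log y}+(1+|\tau|)e^{-c\sqrt{\log y}},
\end{equation}
where $c>0$ is absolute.

\section{Averages Along Additive Functions}

In this section $a$ is as in Theorem \ref{thm:additive}, $B$ is a positive integer, and implied constants depend only on $B$. We abbreviate $m=m(N)$ and $\sigma=\sigma(N)$. Put
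\[
\nu_N(k)=\frac1N\#\{n\le N:a(n)=k\},\qquad D_N(\varphi)=\sum_{p\le N}\frac{1-\cos(\varphi a(p))}p .
\]
The $N$-th average of $f$ is then $\sum_k\nu_N(k)f(T^kx)$. By the pigeonhole principle there is an integer $d=d(N)$ with $0<|d|\le B$ such that, for all $\varphi$,
\begin{equation}\label{eq:d}
D_N(\varphi)\ge\frac{\sigma^2-1}{2B^3}\,(1-\cos d\varphi).
\end{equation}

\subsection{A Bound for the Weights}

Concentration bounds for additive functions go back to Hal\'asz \cite{Hal}. We need a version with exponential tails. We derive it from the independent model by the classical device of inserting a factor $\log n$, as in \cite[Chapter III.3]{Ten}.

\begin{prop}\label{prop:local}
With $c=1/(10B)$, for all $N\ge2$ and $k\in\Z$,
\[
\nu_N(k)\ll\frac1\sigma\exp\Big(-\frac{c|k-m|}\sigma\Big).
\]
\end{prop}

\begin{proof}
Let $\xi_p$ be independent random variables with $\P(\xi_p=j)=(1-1/p)p^{-j}$ for $j\ge0$. Put $Y=\sum_{p\le N}a(p^{\xi_p})$. Let $z=s+i\varphi$ with $s=\pm c/\sigma$. Since $|e^{za(p^j)}|\le e^{j/10}$,
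\[
\E e^{za(p^{\xi_p})}=1+\frac{e^{za(p)}-1}p+O(p^{-2}).
\]
We have $|1+\zeta|\le\exp(\re\zeta+|\zeta|^2/2)$ for every complex $\zeta$, and
\[
\re e^{za(p)}-1\le sa(p)+s^2a(p)^2-\tfrac12\big(1-\cos(\varphi a(p))\big).
\]
Hence $|\E e^{zY}|\ll\exp(sm-D_N(\varphi)/2)$. Fourier inversion and \eqref{eq:d} give
\[
e^{sh}\P(Y=h)\ll e^{sm}\int_0^{2\pi}e^{-D_N(\varphi)/2}\,d\varphi\ll\frac{e^{sm}}\sigma .
\]
Giving $s$ the sign of $h-m$, we obtain
\begin{equation}\label{eq:Y}
\P(Y=h)\ll\sigma^{-1}e^{-c|h-m|/\sigma}.
\end{equation}

We now pass to the integers. By Mertens' theorem,
\[
\sum_{r\le N,\ a(r)=h}\frac1r\ll\P(Y=h)\log N .
\]
For $n\le N$ we have $\log N\le N/n+\sum_{p^j\|n}\log p^j$. If $n=p^jr$ with $p\nmid r$ and $a(n)=k$, then $|a(r)-k|\le Bj$. For fixed $j$, Chebyshev's bound gives $\sum_{p:\,p^j\le y}\log p^j\ll j2^{-j}y$, because the sum is empty unless $y\ge2^j$. Summing over $n\le N$ with $a(n)=k$, we find
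\[
N\nu_N(k)\log N\ll N\sum_{j\ge1}j2^{-j}\sum_{\substack{r\le N\\|a(r)-k|\le Bj}}\frac1r
\ll N\log N\sum_{j\ge1}j2^{-j}\,\P(|Y-k|\le Bj).
\]
By \eqref{eq:Y}, the last probability is $\ll je^{j/10}\sigma^{-1}e^{-c|k-m|/\sigma}$. The sum over $j$ converges.
\end{proof}

\subsection{Invariance Under a Shift}

Write $\hat\nu_N(\varphi)=\frac1N\sum_{n\le N}e^{i\varphi a(n)}$ and $Q=B!$. For $a=\Omega$ we have $Q=1$, and part (b) below is a theorem of Richter \cite{Ric}.

\begin{prop}\label{prop:shift}
\begin{enumerate}[(a)]
\item The sequence $\hat\nu_N(\varphi)$ converges if $\varphi\in\frac{2\pi}Q\Z$. If $\sigma(N)$ is bounded, it converges for every $\varphi$.
\item If $\sigma(N)\to\infty$, then $\sum_k|\nu_N(k+Q)-\nu_N(k)|\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g(n)=e^{i\varphi a(n)}$ and let $N$ be large. We claim that, for some $c_1=c_1(B)>0$ and uniformly in $\varphi$,
\begin{equation}\label{eq:Fourier}
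|\hat\nu_N(\varphi)|\ll e^{-c_1D_N(\varphi)}+(\log N)^{-1/2}.
\end{equation}
By \eqref{eq:Halasz} with $U=\log N$, it suffices to prove that
\begin{equation}\label{eq:distance}
1+\sum_{p\le N}\frac{|g(p)-p^{i\tau}|^2}p\gg D_N(\varphi)\qquad(|\tau|\le\log N).
\end{equation}
This is clear for $\tau=0$, so assume $\tau\neq0$. Dirichlet's theorem gives an integer $1\le b\le13B$ such that $b\varphi$ is within $1/(2B)$ of $2\pi\Z$. Then $|g(p)^b-1|\le1/2$, so $|p^{ib\tau}-1|\le b|g(p)-p^{i\tau}|+1/2$. Squaring,
\[
b^2|g(p)-p^{i\tau}|^2\ge\tfrac34-\cos(b\tau\log p).
\]
Put $y=\exp(1/|\tau|)$ if $|\tau|\le1$, and $y=\exp((\log\log N)^3)$ otherwise. In both cases \eqref{eq:PNT}, applied to $b\tau$, yields
\[
1+\sum_{y<p\le N}\frac{|g(p)-p^{i\tau}|^2}p\gg\sum_{y<p\le N}\frac1p .
\]
If $|\tau|>1$, the right side is $\gg\log\log N\gg D_N(\varphi)$. If $|\tau|\le1$, it controls the terms of $D_N(\varphi)$ with $p>y$. For the remaining terms we may replace $p^{i\tau}$ by $1$, since
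\[
\sum_{p\le y}\frac{|p^{i\tau}-1|}p\le|\tau|\sum_{p\le y}\frac{\log p}p\ll1 .
\]
This proves \eqref{eq:distance}, and hence \eqref{eq:Fourier}.

(a) Suppose first that $\sum_{g(p)\ne1}1/p<\infty$. Then $g=1*g_1$ with $\sum|g_1(n)|/n<\infty$, so $g$ has a mean value. This applies to every $\varphi$ when $\sigma$ is bounded. If instead the sum diverges and $\varphi\in\frac{2\pi}Q\Z$, then $D_N(\varphi)\to\infty$, because each $g(p)$ is a $Q$-th root of unity. Thus $\hat\nu_N(\varphi)\to0$ by \eqref{eq:Fourier}.

(b) Since $d$ divides $Q$, we have $|e^{iQ\varphi}-1|^2\ll1-\cos d\varphi$. Parseval's identity, \eqref{eq:d} and \eqref{eq:Fourier} give, for some $c_2>0$,
\[
\sum_k|\nu_N(k+Q)-\nu_N(k)|^2\ll\int_0^{2\pi}(1-\cos d\varphi)e^{-c_2\sigma^2(1-\cos d\varphi)}\,d\varphi+\frac1{\log N}\ll\sigma^{-3}.
\]
The last step uses $\sigma^2\ll\log\log N$. By Cauchy--Schwarz, the terms with $|k-m|\le\sigma^2$ contribute $O(\sigma^{-1/2})$ to the sum in (b). By Proposition \ref{prop:local}, the others contribute $O(e^{-c\sigma})$.
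\end{proof}

\subsection{Proof of Theorem \ref{thm:additive}}

Let $\F=(m(N),\sigma(N))_{N\in S}$. When $S=\N$, parts (b) and (c) of Lemma \ref{lem:kappa} show that $\kappa(\F)<\infty$ exactly when $m=O(\sigma)$, since $\sigma$ is non-decreasing. So it suffices to prove the statement for general $S$.

Suppose that $\kappa(\F)=\infty$. For each $K\in\N$, the family $(m(N),K\sigma(N))_{N\in S}$ also has infinite covering number, by Lemma \ref{lem:kappa}(a). By Proposition \ref{prop:local}, its $N$-th window has $\nu_N$-measure $1-O(e^{-cK})$. Apply Lemma \ref{lem:generic} and intersect the resulting residual sets over $K$. This gives strong sweeping out.

Suppose now that $\kappa(\F)<\infty$. If $\sigma$ is bounded, then so is $m$. In this case $\nu_N(k)$ converges for each $k$, by Proposition \ref{prop:shift}(a) and Fourier inversion. By Proposition \ref{prop:local}, $\nu_N(k)$ is bounded by a summable sequence $\nu^*(k)$ independent of $N$. Since $\sum_k\nu^*(k)|f(T^kx)|<\infty$ almost everywhere, dominated convergence applies.

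If $\sigma\to\infty$, then Proposition \ref{prop:local} and Lemma \ref{lem:max} show that the averages are $O(M_\F f)$ and satisfy a weak $(1,1)$ maximal inequality. They converge for $f=h\circ T^Q-h$ with $h$ bounded, by Proposition \ref{prop:shift}(b). They converge for $T^Q$-invariant $f$ by Proposition \ref{prop:shift}(a), since such an $f$ is a sum of eigenfunctions whose eigenvalues are $Q$-th roots of unity. These two classes span a dense subspace of $L^1(\mu)$, so the Banach principle finishes the proof. \qed

\section{Weighted Averages Along $\Omega(n)$}

In this section $w$ is admissible and $\nu_N$ is the distribution of $\Omega$. Let $v(y)=u(n)$ for $t(n-1)<y\le t(n)$. Then $v$ is non-decreasing, $V'=v$ almost everywhere, and $W(N)\to\infty$. Proposition \ref{prop:shift}(b) and partial summation give
\begin{equation}\label{eq:coboundary}
\A_N(h\circ T-h)\to0\quad\text{almost everywhere, for every }h\in L^\infty(\mu).
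\end{equation}
In an ergodic system, such coboundaries and the constants span a dense subspace of $L^1(\mu)$.

\subsection{From Weights to Windows}

For a sufficiently small absolute constant $c_0>0$ and $y\ge1$, put
\[
g_y(k)=y^{-1/2}\exp\big(-c_0|k-y|/\sqrt y\big),\qquad H_yf(x)=\sum_{k\ge0}g_y(k)|f(T^kx)| .
\]
A \emph{block} is the set of integers $n\ge2$ in an interval $(z/2,z]$ with $z\ge2$. The blocks with $z=N,N/2,N/4,\dots$ partition $\{2,\dots,N\}$.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}[(a)]
\item For every $N\ge2$, we have $\displaystyle\sum_{n=2}^Nw(n)|f(T^{\Omega(n)}x)|\ll\int_1^{t(N)}v(y)H_yf(x)\,dy$.
\item In each block, the integers with $|\Omega(n)-t(n)|>K\sqrt{t(n)}$ carry a proportion $O(e^{-c_0K})$ of the weight.
\end{enumerate}
\end{lemma}

\begin{proof}
Admissibility gives $w(n)/4\le w(n')\le w(n)$ for $n\le n'\le2n$. Hence the proportion of the weight of the block $(z/2,z]$ carried by the integers with $\Omega(n)=k$ is $O(\nu_{\lfloor z\rfloor}(k))$. If $n$ is in the block and $t(n-1)\le y\le t(n)$, then $m(\lfloor z\rfloor)=y+O(1)$ and $\sigma(\lfloor z\rfloor)\asymp\sqrt y$. Proposition \ref{prop:local} now gives (b). It also gives $\nu_{\lfloor z\rfloor}(k)\ll g_y(k)$ for these $y$. Since $w(n)=\int_{t(n-1)}^{t(n)}v$, part (a) follows by summing over blocks.
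\end{proof}

\begin{lemma}\label{lem:domination}
Let $N\ge2$, and write $t=t(N)$ and $s_\delta=s_\delta(N)$. With absolute implied constants,
\begin{align}
|\A_Nf|&\ll M_{t,\ell(N)}f,\label{eq:whole}\\
\frac1{W(N)}\int_{t-s_{\delta'}}^{t-s_\delta}v(y)H_yf\,dy&\ll\delta'M_{t,\ell_\delta(N)}f\qquad(0<\delta<\delta'\le1).\label{eq:piece}
\end{align}
\end{lemma}

\begin{proof}
We first prove a general estimate. Let $\Psi\ge0$ be non-increasing on $[0,\infty)$, let $0\le s\le t$, and suppose that $\int\Psi\le\rho$ and $s\Psi(0)\le\rho$. We claim that
\begin{equation}\label{eq:Psi}
\int_1^t\Psi(t-y)H_yf\,dy\ll\rho\,M_{t,\,s+\sqrt t}f .
\end{equation}

For $t/2\le y\le t$ we have $g_y(k)\ll\gamma(k-y)$, where $\gamma(z)=t^{-1/2}e^{-c_0|z|/\sqrt t}$. So this range contributes $O(\Phi(k-t))$ to the coefficient of $|f(T^kx)|$, where $\Phi=\Psi(|\cdot|)*\gamma$. Both factors are even and non-increasing on $[0,\infty)$, and hence so is $\Phi$. Moreover,
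\[
\int\Phi\ll\rho,\qquad\Phi(0)\ll\min\big(\Psi(0),\rho/\sqrt t\big)\ll\frac\rho{s+\sqrt t}.
\]
Lemma \ref{lem:max}(b) therefore handles this range.

For $1\le y\le t/2$ we have $\Psi(t-y)\le2\rho/t$. Substitute $y=z^2$ and use $|k-z^2|/z\ge|\sqrt k-z|$. This shows that $\int_1^\infty g_y(k)\,dy\ll1$ for $k\ge0$, even with $c_0/2$ in place of $c_0$. If $k\ge t$, we also have $|k-y|/\sqrt y\ge k/(2t)$. Hence this range contributes $O\big((\rho/t)e^{-c_0|k-t|/(4t)}\big)$ to the coefficient. Since $s+\sqrt t\le2t$, Lemma \ref{lem:max}(b) applies again. This proves \eqref{eq:Psi}.

For \eqref{eq:whole}, take $\Psi(z)=v(t-z)/W(N)$ on $[0,t-1)$ and zero elsewhere, with $\rho=1$ and $s=W(N)/u(N)\le t$. Then use Lemma \ref{lem:blocks}(a).

For \eqref{eq:piece}, take $\Psi(z)=v(t-\max(z,s_\delta))/W(N)$ on $[0,s_{\delta'})$ and zero elsewhere. As $v$ is non-decreasing, $s_\delta\Psi(0)\le\delta$. Hence $\int\Psi\le\delta+(\delta'-\delta)=\delta'$, and \eqref{eq:Psi} applies with $s=s_\delta$ and $\rho=\delta'$.
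\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Let $M_\delta$ be the maximal operator of the family $(t(N),\ell_\delta(N))_{N\in S}$. Let $N_\delta$ be the largest integer with $t(N_\delta)\le t(N)-s_\delta(N)$. Then
\begin{equation}\label{eq:Ndelta}
(1-\delta)W(N)-w(2)\le W(N_\delta)\le(1-\delta)W(N).
\end{equation}
All limits below are taken along $S$.

\begin{proof}[Proof of (i)]
For $\theta<\delta<1$, define
\[
\A_N^\delta f(x)=\frac1{W(N)}\sum_{n=2}^{N_\delta}w(n)f(T^{\Omega(n)}x).
\]
Lemma \ref{lem:blocks}(a) at $N_\delta$, together with \eqref{eq:piece} for $\delta'=1$, gives $|\A_N^\delta f|\ll M_\delta f$. Since $\kappa(\delta)<\infty$, Lemma \ref{lem:max}(a) supplies a maximal inequality. By \eqref{eq:coboundary}, \eqref{eq:Ndelta} and the Banach principle,
\begin{equation}\label{eq:old}
\A_N^\delta f\to(1-\delta)\int f\,d\mu\quad\text{almost everywhere, for all }f\in L^1(\mu).
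\end{equation}
Now $\A_N^\delta1_A\le\A_N1_A\le\A_N^\delta1_A+\delta+o(1)$. Letting $\delta$ decrease to $\theta$ proves the inequalities. They are trivial if $\theta=1$.

For the equalities we may assume $\theta>0$. Fix a rational $\eta\in(0,\theta)$ and $K\in\N$. The family $(t(N),K\ell_\eta(N))_{N\in S}$ has infinite covering number. The integers in $(N_\eta,N]$ have weight at least $\eta W(N)$ and satisfy $|t(n)-t(N)|\le s_\eta(N)$. By Lemma \ref{lem:blocks}(b), apart from integers of total weight $O(e^{-c_0K}W(N))$, they satisfy $|\Omega(n)-t(N)|\le K\ell_\eta(N)$. So Lemma \ref{lem:generic} gives, for a residual set of $A$ and almost every $x$, infinitely many $N\in S$ with
\[
\frac1{W(N)}\sum_{N_\eta<n\le N}w(n)1_A(T^{\Omega(n)}x)\ge\eta-O(e^{-c_0K}).
\]
If $\theta<\delta<1$, then $N_\delta\le N_\eta$, and we may add \eqref{eq:old} to obtain
\[
\limsup\A_N1_A\ge\eta+(1-\delta)\mu(A)-O(e^{-c_0K}).
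\]
If $\theta=1$, the same holds with $\delta=1$. Intersect the residual sets over $\eta$ and $K$, and let $\eta,\delta\to\theta$ and $K\to\infty$. This gives equality for the upper limit. Passing to complements gives equality for the lower limit.
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose that $\kappa(\delta)\ll\delta^{-q}$. Then $\theta=0$, so by (i) and uniform approximation the averages converge for bounded functions. Lemma \ref{lem:blocks}(a) and \eqref{eq:piece} give
\[
\A^*f:=\sup_{N\in S}|\A_Nf|\ll\sum_{j\ge1}2^{-j}M_{2^{-j}}f .
\]
We sum this series by a device of Bourgain \cite{Bou}. Let $E\in\mathcal B$, $0<y<1$ and $\alpha=(q-1)/2$. Since $M_\delta1_E\le3$, there is an integer $L$ with $2^{-L}\asymp y$ such that the terms with $j>L$ contribute at most $y/2$ to the bound for $\A^*1_E$. If $\A^*1_E(x)>y$, it follows that
\[
2^{-j}M_{2^{-j}}1_E(x)\gg y\,2^{-\alpha(L-j)}\quad\text{for some }j\le L.
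\]
By Lemma \ref{lem:max}(a),
\[
\mu(\A^*1_E>y)\ll\frac{\mu(E)}y\sum_{j\le L}2^{j(q-1)}2^{\alpha(L-j)}\ll\frac{\mu(E)}{y^q}.
\]
We have $|f|\le\sum_{j\in\Z}2^{j}1_{\{|f|>2^j\}}\cdot2$, and $L^{q,\infty}$ is normable for $q>1$. Hence $\A^*$ is bounded from $L^{q,1}$ to $L^{q,\infty}$. Bounded functions are dense in $L^{q,1}$, so the Banach principle gives convergence.

Conversely, suppose that $\delta^q\kappa(\delta)$ is unbounded or takes the value $\infty$. For any $\delta$ and $N$, consider those blocks of the partition of $\{2,\dots,N\}$ that meet $(N_\delta,N]$. Their weight is at least $\delta W(N)$, and on them $t(N)-t(n)\le s_\delta(N)+O(1)$. By Lemma \ref{lem:blocks}(b), there is an absolute constant $K$ such that the integers $n\le N$ with $|\Omega(n)-t(N)|\le K\ell_\delta(N)$ have weight at least $\delta W(N)/2$. By Lemma \ref{lem:kappa}(a), the family $(t(N),K\ell_\delta(N))_{N\in S}$ has covering number at least $\kappa(\delta)/(4K)$.

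Choose $\delta_j\in(0,1)$ with $\kappa(\delta_j)\ge4K(4^j/\delta_j)^q$. Lemma \ref{lem:tower} with $\epsilon=1/2$ gives sets $E_j,G_j$ such that
\[
\mu(E_j)\ll(\delta_j4^{-j})^q,\qquad\mu(G_j)>\tfrac12,\qquad\A^*1_{E_j}\ge\delta_j/2\ \text{ on }G_j .
\]
Then $f=\sum_j2^j\delta_j^{-1}1_{E_j}$ satisfies $\|f\|_{q,1}\ll\sum_j2^{-j}<\infty$. However, $\A^*f=\infty$ on $\limsup_jG_j$, which has measure at least $1/2$.
\end{proof}

\subsection{The Dichotomies}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Let $\F=(t(N),\ell(N))_{N\in S}$. If $\kappa(\F)<\infty$, convergence to $\int f\,d\mu$ follows from \eqref{eq:whole}, Lemma \ref{lem:max}(a), \eqref{eq:coboundary} and the Banach principle.

Suppose that $\kappa(\F)=\infty$, and fix $\delta\in(0,1)$. We show that $\kappa(\delta)=\infty$. It then follows that $\theta=1$, and Theorem \ref{thm:general}(i) gives strong sweeping out.

First assume that $\ell(M)\le C\ell(N)$ for $M\le N$. If $t(n-1)<y\le t(n)$ with $n\le N$, then $V(y)/v(y)\le W(n)/u(n)\le C\ell(N)$. Integrating $v/V$ over $[t(N)-s_\delta(N),t(N)]$ gives
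\[
s_\delta(N)\le C\ell(N)\log\frac1{1-\delta}.
\]
Thus $\ell_\delta(N)\ll_\delta\ell(N)$, and Lemma \ref{lem:kappa}(a) applies.

Now assume that $S=\N$. Given $N$, let $N^*$ be the least integer with $(1-\delta)W(N^*)\ge W(N)$. Since $v\ge u(N)$ to the right of $t(N)$, and consecutive values of $t$ differ by less than $1$,
\[
t(N^*)-t(N)\le\frac\delta{1-\delta}\cdot\frac{W(N)}{u(N)}+1\ll_\delta\ell(N).
\]
The definition of $N^*$ gives $s_\delta(N^*)\le t(N^*)-t(N)$. Also $\sqrt{t(N^*)}\le\sqrt{t(N)}+t(N^*)-t(N)$. Hence $\ell_\delta(N^*)\ll_\delta\ell(N)$. Apply Lemma \ref{lem:kappa}(a), matching $N$ with $N^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scales}]
For both weights $W(N)/u(N)\ll1$. So $\ell(N)\asymp\sqrt{t(N)}$, and Theorem \ref{thm:weights} applies to every $S$. By Lemma \ref{lem:kappa}(a), its condition is equivalent to the finiteness of $\kappa_0=\kappa\big((j^2,j)_{j\in J}\big)$.

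Suppose that $|J\cap[R,R^2]|\le C$ for all $R\ge1$. The squares of the $j<\sqrt r$ lie in $[0,r]$, and at most $C$ elements of $J$ lie in $[\sqrt r,r]$. Thus $\kappa_0\le C+1$.

Conversely, suppose that $\kappa_0<\infty$. The squares of the integers in $[R,2R]$ are more than $2R$ apart. Taking $r=2R$ shows that $|J\cap[R,2R]|\le\kappa_0$ for every $R\ge1$. Now take $r=R^2$. The integers $j\ge R$ whose squares lie in one interval of length $R^2$ all belong to $[j_0,2j_0]$, where $j_0$ is the least of them. Hence $|J\cap[R,R^2]|\le\kappa_0^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Hardy}]
Enlarge the Hardy field so that it contains $\log\log x$ and a primitive of $w$. Then $u$ is eventually monotone. Changing finitely many values of $w$ does not affect the conclusion.

If $u$ is eventually non-increasing, then $W(N)\ll\log\log N$. Convergence follows by partial summation from the double-logarithmic case, which is \cite[Theorem 1.2]{LM} and is also the case $u\equiv1$ of Theorem \ref{thm:weights}.

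Otherwise we may assume that $w$ is admissible. By L'H\^opital's rule,
\[
\lim_{N\to\infty}\frac{u(N)t(N)}{W(N)}=\lim_{N\to\infty}\frac{\log W(N)}{\log\log\log N}\in[0,\infty].
\]
If the limit is finite, then $\ell(N)\gg t(N)$, and the covering number in Theorem \ref{thm:weights} is finite by Lemma \ref{lem:kappa}(b). If it is infinite, then $\ell(N)=o(t(N))$, and the covering number is infinite by Lemma \ref{lem:kappa}(c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BMS}]
Here $W$ denotes the Hardy field function in the statement. By L'H\^opital's rule, $h'\to0$ and $(\log|h|)'=o((\log W)')$. Fix $\delta\in(0,1)$, and for large $N$ define $x_N$ by $W(x_N)=(1-\delta)W(N)$. Then $x_N\to\infty$. Integrating, we get $h(x)/h(N)\to1$ uniformly for $x_N\le x\le N$.

Hence there are widths $\ell_N=o(|h(N)|)$ such that $\lfloor h(n)\rfloor$ lies in the window of $(h(N),\ell_N)$ whenever $x_N\le n\le N$. These $n$ have total weight $\delta W(N)+O(1)$. By Lemma \ref{lem:kappa}(c), the family $(h(N),\ell_N)$ has infinite covering number. Apply Lemma \ref{lem:generic} for a sequence of $\delta$ tending to $1$.
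\end{proof}

\section{Counterexamples to the Dichotomy}\label{sec:examples}

We close by showing that the hypotheses of Theorem \ref{thm:weights} cannot be removed. For $i\ge i_0$, with $i_0$ large, let $M_i$ be the least integer with $t(M_i)\ge4^i$. The points $4^i$ with $I/2<i\le I$ are more than $2^I$ apart. Therefore, for large $I$,
\begin{equation}\label{eq:lacunary}
\kappa\big((4^i,2^i)_{i_0\le i\le I}\big)\gg I .
\end{equation}

\begin{prop}
For each $\beta\in(0,1)$ there are an admissible $w$ and an infinite $S$ with $\theta=\beta$. For each $q\in(1,\infty)$ there are an admissible $w$ and an infinite $S$ with $\kappa(\delta)\asymp\delta^{-q}$.
\end{prop}

\begin{proof}
Take $\beta_i=\beta$ in the first case and $\beta_i=i^{-1/q}$ in the second. We define $w$ recursively, starting with $u=1$ on $[2,M_{i_0}]$. Keep $w$ constant on $[M_i,N_i]$, where $N_i$ is the least integer with $(1-\beta_i)W(N_i)\ge W(M_i)$. Then keep $u$ constant on $[N_i,M_{i+1}]$. Since $W(M_i)\le u(M_i)t(M_i)$, we have $N_i\ll4^iM_i\log M_i$. So $t(N_i)=4^i+O(1)$, and in particular $N_i<M_{i+1}$. The weight is admissible. Let $S=\{N_i\}$ and $\gamma_i=1-W(M_i)/W(N_i)$, so that
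\[
\beta_i\le\gamma_i\le\beta_i+\frac1{M_i-1}.
\]

If $\delta\le\gamma_i$, then $s_\delta(N_i)=O(1)$ and $\ell_\delta(N_i)\asymp2^i$. Suppose that $\delta>\gamma_i$. To the left of $t(M_i)$ we have $v\le u(M_i)$, while $W(N_i)\gg4^iu(M_i)$. Hence $\ell_\delta(N_i)\gg(\delta-\gamma_i)4^i$.

In the first case, \eqref{eq:lacunary} and Lemma \ref{lem:kappa}(a) give $\kappa(\delta)=\infty$ for $\delta\le\beta$. Lemma \ref{lem:kappa}(b) gives $\kappa(\delta)<\infty$ for $\delta>\beta$.

In the second case, \eqref{eq:lacunary} with $I=\lfloor\delta^{-q}\rfloor$ gives $\kappa(\delta)\gg\delta^{-q}$. Only $O(\delta^{-q})$ indices have $\gamma_i\ge\delta/2$, and the others contribute $O(1/\delta)$ by Lemma \ref{lem:kappa}(b). Thus $\kappa(\delta)\ll\delta^{-q}$.
\end{proof}

Bellow \cite{Bel} constructed subsequences of the integers with a prescribed critical exponent. Here the same behavior appears along the fixed sequence $\Omega(n)$.

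\begin{prop}
There is a non-increasing weight with $W(N)\asymp\log\log N$ for which $(\A_N)_{N\ge2}$ is not strongly sweeping out, yet fails to converge almost everywhere for some indicator function in every non-atomic ergodic system.
\end{prop}

\begin{proof}
Put $N_i=\lfloor4^iM_i\log M_i\rfloor$. Let $w(n)=1/(M_i\log M_i)$ on each interval $[M_i,N_i]$, and $w(n)=1/(n\log n)$ elsewhere. Then $w$ is non-increasing, the $i$-th interval has weight asymptotic to $4^i$, and $W(N)\asymp t(N)$. Since $w(n)\ge1/(n\log n)$, convergence of the double-logarithmic averages gives $\liminf\A_N1_A\gg\mu(A)$ almost everywhere. This rules out strong sweeping out.

On the other hand, Proposition \ref{prop:local} gives a constant $K$ such that, for large $i$, at least half of the integers in $[M_i,N_i]$ satisfy $|\Omega(n)-4^i|\le K2^i$. By \eqref{eq:lacunary} and Lemma \ref{lem:generic}, there is $c>0$ such that $\limsup\A_N1_A\ge c$ almost everywhere for a residual set of $A$. Choose such an $A$ with $\mu(A)<c$. An almost everywhere limit of $\A_N1_A$ would have integral $\mu(A)$, which is impossible.
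\end{proof}

\end{document}
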